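# A short proof of the Staden–Treglown theorem on squares of Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staden and Treglown proved that every large $n$-vertex graph with degrees $d_i\ge n/3+i+\eta n$ for all $i\le n/3$ contains the square of a Hamilton cycle. We give a short proof that quotes only linear programming duality and Azuma's inequality. The same proof works for all powers of Hamilton cycles.

## 1. Introduction

**Theorem 1.** *For every integer $r\ge2$ and every $\eta>0$ there is an $n_0$ such that the following holds. If $G$ is a graph on $n\ge n_0$ vertices whose degree sequence $d_1\le\dots\le d_n$ satisfies*
$$d_i\ \ge\ \frac{r-2}{r}\,n+i+\eta n\qquad\text{for all } i\le n/r,$$
*then $G$ contains the $(r-1)$th power of a Hamilton cycle.*

The case $r=3$ is the main theorem of Staden and Treglown [13]. The condition is asymptotically best possible, by examples of Balogh, Kostochka and Treglown [1].

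**Previous work.** Komlós, Sárközy and Szemerédi [4, 5] proved that, for large $n$, minimum degree $(r-1)n/r$ forces the $(r-1)$th power of a Hamilton cycle. Under minimum degree conditions there are proofs that avoid the regularity lemma, for example by Levitt, Sárközy and Szemerédi [9] for $r=3$, and by Wang and Wei [15] in asymptotic form for all $r$.

The proof in [13] uses the regularity lemma, the blow-up lemma and Treglown's degree sequence theorem for clique factors [14]. It also needs folded paths, a connecting lemma, a reservoir and several rounds of cluster balancing.

Lang and Sanhueza-Matamala [7] proved Theorem 1 for all $r$, together with a bandwidth version. They deduce it from Treglown's theorem and a general embedding theorem for "Hamilton frameworks", whose long proof uses the regularity and blow-up lemmas. They later proved a general embedding theorem without regularity [8]. It rests on covering the whole graph by interlocking blow-ups and allocating vertices exactly within each of them.

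**What is new.** Theorem 1 is known, and our contribution is its proof. We use none of the results above. The proof has three ingredients.

1. A short induction shows that a Pósa-type condition gives a fractional clique factor and makes all $r$-cliques connected (Lemma 2). This replaces Treglown's theorem, the folded paths and the connecting lemma.
2. A complete blow-up of a small graph satisfying this condition contains an almost spanning power of a path with prescribed ends. By a single shift, this path can absorb any one vertex that is adjacent to slightly more than a $(r-2)/r$ fraction of it (Lemma 3). Vertices of small degree need no special treatment.
3. We remove such paths from $G$ one at a time, at random. A martingale argument shows that the degree condition survives until *far fewer vertices remain than there are paths*. Each remaining vertex is then absorbed by a different path. No reservoir, separate absorbing structure, balancing or divisibility argument is needed.

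The proof also gives $n_0\le\exp\exp\big(C_r\,\eta^{-2}\ln^2(2/\eta)\big)$ for $\eta<1$, where $C_r$ depends only on $r$.

**Borrowed ideas.** Working in complete blow-ups of sampled subgraphs is due to Lang [6] and to Lang and Sanhueza-Matamala [8]. The properties in Lemma 2 are those of a Hamilton framework [7]. Its proof combines an exchange count in the spirit of [13, 14] with an inductive use of duality as in Martin and Skokan [10]. Reordering a clique inside a larger clique is a standard device (see [4]). The ladder in Lemma 3 is the structure used in [2, 13], and absorption is due to Rödl, Ruciński and Szemerédi [11]. Lemma 4 is a theorem of Erdős [3], whose short proof we include.

**Conventions.** Put $k=r-1$. A *$k$-path* is a sequence of distinct vertices in which any two vertices at most $k$ places apart are adjacent. Every vertex counts as a non-neighbour of itself, and $\bar d(v)$ is the number of non-neighbours of $v$.

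**The two tools.** A *fractional $K_r$-packing* gives each $r$-clique $K$ a weight $\varphi(K)\ge0$ so that every vertex $v$ has *load* $\sum_{K\ni v}\varphi(K)\le1$. A *fractional cover* gives each vertex a weight $w(v)\ge0$ so that $w(K)=\sum_{v\in K}w(v)\ge1$ for every $r$-clique $K$.

*Duality* (see [12]). A maximum fractional packing $\varphi$ and a minimum fractional cover $w$ have the same total weight. Moreover, $w(K)=1$ whenever $\varphi(K)>0$, and $v$ has load $1$ whenever $w(v)>0$.

*Azuma's inequality.* If $D_1,\dots,D_N$ are martingale differences with $|D_i|\le c$, then $\mathbb P(\sum_i D_i\ge\lambda)\le\exp(-\lambda^2/(2Nc^2))$ for all $\lambda>0$.

## 2. Good graphs

Fix a positive integer $m$. A vertex $v$ of a graph $R$ is *heavy* if $\bar d(v)<m$. We call $R$ *good* if every nonempty set $X\subseteq V(R)$ contains a vertex $v$ such that
$$v\text{ is heavy}\qquad\text{or}\qquad \bar d(v)+|X|<2m. \tag{1}$$
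Induced subgraphs of good graphs are good. In a good graph, every set of at least $m$ vertices contains a heavy vertex.

**Lemma 2.** *Let $r\ge1$, and let $R$ be a good graph with at least $rm$ vertices.*

(a) *$R$ has a fractional $K_r$-packing of total weight at least $m$.*

(b) *Any two $r$-cliques of $R$ are connected, meaning that they are joined by a sequence of $r$-cliques in which consecutive members share $r-1$ vertices.*

(c) *$R$ contains an $(r+1)$-clique. Moreover, let $\Gamma$ be the graph on the ordered $r$-cliques of $R$ in which two are adjacent if they differ in exactly one coordinate. Then $\Gamma$ is connected.*

*Proof.* Any set of at most $r$ heavy vertices has a common neighbour. Any set of at most $r-1$ heavy vertices has at least $m$ common neighbours, and hence a heavy one. We refer to these two facts as the *greedy rule*.

We prove (a) and (b) by induction on $r$. Both are trivial for $r=1$, so let $r\ge2$. The neighbourhood of a heavy vertex induces a good graph on at least $(r-1)m$ vertices, so the induction hypothesis applies to it.

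(a) Take a maximum fractional packing $\varphi$ and a minimum fractional cover $w$, both of total weight $\nu$. Suppose that $\nu<m$, and let $X=\{v:w(v)=0\}$. The loads sum to $r\nu$, and every vertex outside $X$ has load $1$. So the total load on $X$ is
$$r\nu-(|R|-|X|)\ \le\ |X|-2(m-\nu). \tag{2}$$
In particular $X\neq\emptyset$. Take $v\in X$ satisfying (1).

Suppose that $v$ is heavy. By induction, $R[N(v)]$ has a fractional $K_{r-1}$-packing of weight at least $m$. Since $w(v)=0$, every $(r-1)$-clique $Q\subseteq N(v)$ has $w(Q)\ge1$. Thus $\nu\ge w(N(v))\ge m$, a contradiction.

Hence $\bar d(v)+|X|<2m$. Let $K$ be an $r$-clique with $\varphi(K)>0$. If $u\in K$ and $K-u\subseteq N(v)$, then $w(K-u+v)\ge1=w(K)$, so $u\in X$. Therefore, if $K$ contains exactly one non-neighbour of $v$, that vertex lies in $X$, and if it contains none, then $K\subseteq X$. In every case,
$$|K\setminus N(v)|+|K\cap X|\ \ge\ 2.$$
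Multiplying by $\varphi(K)$, summing over $K$ and using (2), we get $\bar d(v)+|X|-2(m-\nu)\ge2\nu$. This is again a contradiction.

(b) By induction, all $r$-cliques containing a given heavy vertex are connected. Let $h,h'$ be distinct heavy vertices. The greedy rule gives an $(r-1)$-clique $Q$ in their common neighbourhood: choose $r-2$ heavy vertices and then one more vertex. The cliques $Q+h$ and $Q+h'$ share $r-1$ vertices. So all $r$-cliques that contain a heavy vertex are connected.

It remains to find such a clique in each connected class of $r$-cliques. Choose $K=\{v_1,\dots,v_r\}$ in the class with $\sum_j\bar d(v_j)$ minimum, and suppose that no $v_j$ is heavy. Let $X_j$ be the common neighbourhood of $K-v_j$. By the choice of $K$, the vertex $v_j$ minimises $\bar d$ on $X_j$. So (1) gives $\bar d(v_j)+|X_j|<2m$, and
$$\sum_{j=1}^r\big(\bar d(v_j)+|X_j|\big)<2rm\le2|R|.$$
But the left side counts every vertex at least twice. This is clear for a vertex with at least two non-neighbours in $K$. A vertex whose only non-neighbour in $K$ is $v_j$ also lies in $X_j$, and a vertex with none lies in every $X_j$. This contradiction proves (b).

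(c) The greedy rule gives an $r$-clique $K$ of heavy vertices with a common neighbour $z$. By (b), every ordered $r$-clique is joined in $\Gamma$ to some ordering of $K$. Any two entries $a,b$ of such an ordering can be exchanged by the steps $(a,b)\to(z,b)\to(z,a)\to(b,a)$. So all orderings of $K$ lie in one component. ∎

## 3. An absorbing path in a blow-up

From now on, fix $r\ge2$ and, without loss of generality, $0<\eta<1$. Put
$$s=rm,\qquad t=s^{r+2},\qquad \ell=(s-1)t,$$
where $m$ is chosen so large that
$$s\ge\frac{100r}{\eta},\qquad (s+2k)\,e^{-\eta^2s/128}\le\frac1s,\qquad \frac6s\,(1+2\ln\ell)\le\frac\eta8. \tag{3}$$
This is possible because $\ln\ell\le(r+3)\ln s$.

Let $A,A'$ be disjoint ordered $k$-cliques in a graph $G$. A *block* for $(A,A')$ is a set $B\subseteq V(G)\setminus(A\cup A')$, partitioned into *clusters* $B_1,\dots,B_s$ of size $t$, with the following two properties.

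- There is a good graph $R$ on $[s]$ such that $B_i$ is completely joined to $B_j$ whenever $ij\in E(R)$.
- Each vertex of $A\cup A'$ is completely joined to all but at most $m-1$ clusters.

A *link* for $(A,A')$ is a sequence $P$ of exactly $\ell$ vertices with the following two properties.

- $APA'$ is a $k$-path.
- If a vertex $v$ outside $APA'$ has more than $(r-2)mt+s$ neighbours in $P$, then $P$ can *absorb* $v$. That is, $AP'A'$ is a $k$-path for some ordering $P'$ of $P\cup\{v\}$.

**Lemma 3.** *Every block for $(A,A')$ contains a link for $(A,A')$.*

*Proof.* Take $\varphi$ and $\Gamma$ from Lemma 2 applied to $R$. Since $|R|=rm$, the packing $\varphi$ has weight exactly $m$ and every load equals $1$. Regard a vertex of $A\cup A'$ as adjacent to $j\in V(R)$ if it is completely joined to $B_j$.

*The ends.* Extend the sequence $A$ by $r$ heavy vertices of $R$, one at a time, each adjacent to the $k$ preceding terms. This is possible because those terms have at least $s-km=m$ common neighbours in $R$. The new terms form an ordered $r$-clique $T$. Extending $A'$ backwards in the same way gives an ordered $r$-clique $T'$.

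*The rows.* We write a list of ordered $r$-cliques of $R$, called *rows*, in which consecutive rows are equal or adjacent in $\Gamma$.

- Phase 1. Starting at $T$, traverse a spanning tree of $\Gamma$, writing each term of the traversal twice in succession.
- Phase 2. Take an $(r+1)$-clique $Q\cup\{y,y'\}$. Follow a path in $\Gamma$ to $(y,Q)$, step to $(y',Q)$, and follow a path to $T'$.

Since $|\Gamma|\le s^r$, this uses at most $p=6s^r$ rows. For each $r$-clique $K$, we allow up to $\lfloor(t-p)\varphi(K)\rfloor$ further repetitions of one Phase 1 row with vertex set $K$, inserted next to that row. Then each vertex of $R$ occurs at most $p+(t-p)=t$ times. The total number of allowed repetitions is at least
$$(t-p)m-s^r\ \ge\ tm-t/r\ =\ \ell/r,$$
because $t/r=ms^{r+1}\ge pm+s^r$. As $\ell/r$ is an integer and $\ell/r\ge p$, we can make the number of rows exactly $\ell/r$.

*The path.* Replace the occurrences of each $j\in V(R)$ by distinct vertices of $B_j$. This gives an array of $\ell$ vertices of $G$ with $r$ columns. Consecutive cliques in the list differ in at most one coordinate, so the array has the following *ladder property*:

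> Two entries in different columns, and in the same row or consecutive rows, are adjacent.

Let $P$ be the array read row by row. By the ladder property and the choice of $T$ and $T'$, the sequence $APA'$ is a $k$-path. All of this remains true if we permute the vertices of $P$ within clusters.

*Absorption.* Let $v$ lie outside $APA'$ and have more than $(r-2)mt+s$ neighbours in $P$. Let $J$ be the set of $j\in[s]$ such that $v$ has at least two neighbours in $P\cap B_j$. Then $v$ has at most $|J|t+s$ neighbours in $P$, so
$$\sum_K\varphi(K)\,|K\cap J|=|J|>(r-2)m.$$
Hence some $r$-clique has at least $k$ vertices in $J$. Order it so that its last $k$ entries lie in $J$. This ordered clique occurs as two consecutive rows of Phase 1, say rows $i-1$ and $i$.

Write row $h$ of the array as $x_hQ_h$, where $x_h$ is its first entry. After permuting within clusters, we may assume that $v$ is adjacent to all of $Q_{i-1}\cup Q_i$. The step from $(y,Q)$ to $(y',Q)$ gives an index $j\ge i$ with $x_jx_{j+1}\in E(G)$. Insert $v$ before row $i$, and in each of the rows $i,\dots,j$ move the first entry to the end:
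$$P'=\ \cdots\ (x_{i-1}Q_{i-1})\ \ v\ \ (Q_ix_i)\,(Q_{i+1}x_{i+1})\cdots(Q_jx_j)\,(x_{j+1}Q_{j+1})\ \cdots$$

The vertices within $k$ places of $v$ are those of $Q_{i-1}\cup Q_i$. Any two other vertices of $P'$ at most $k$ places apart come from the same row or consecutive rows. They also come from different columns, except for the pair $x_j,x_{j+1}$, which is an edge. So $P'$ is a $k$-path by the ladder property. The first and last rows are unchanged, so $AP'A'$ is a $k$-path. ∎

## 4. Random links

A *box* in $U^s$ is a product $B_1\times\dots\times B_s$ of disjoint $t$-element subsets of $U$.

**Lemma 4** (Erdős [3])**.** *If $\alpha>0$ and $|U|>(st)^2\alpha^{-t^s}$, then every $F\subseteq U^s$ with $|F|\ge\alpha|U|^s$ contains a box.*

*Proof.* Choose $u_{i,j}\in U$, for $i\in[s]$ and $j\in[t]$, independently and uniformly. For $0\le h\le s$, let $E_h$ be the event that
$$(u_{1,j_1},\dots,u_{h,j_h},u_{h+1,1},\dots,u_{s,1})\in F\quad\text{for all }j_1,\dots,j_h\in[t].$$
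Given all $u_{i,j}$ with $i\ne h$, the event $E_h$ is the intersection of $t$ independent copies of $E_{h-1}$. Convexity therefore gives $\mathbb P(E_h)\ge\mathbb P(E_{h-1})^t$, so $\mathbb P(E_s)\ge\alpha^{t^s}$. This exceeds $(st)^2/|U|$, which bounds the probability that two of the $u_{i,j}$ coincide. ∎

Now let $G$ be as in Theorem 1, with $n$ sufficiently large in terms of $s$. Label its vertices $1,\dots,n$ so that vertex $v$ has degree $d_v$. Call $v$ *small* if $v\le n/r$ and *large* otherwise. A large vertex has degree at least $d_{\lfloor n/r\rfloor}$, so it has at most $n/r+1-\eta n\le n/r$ non-neighbours.

We express the degree condition through averages. For each vertex $v$, define $g_v:V(G)\to[0,2]$ by
$$g_v(u)=\mathbf 1[u\notin N(v)]+\begin{cases}\mathbf 1[u\le v]&\text{if $v$ is small,}\\ 1/r&\text{if $v$ is large.}\end{cases}$$
For a nonempty set $U$, write $g_v(U)$ for the **average** of $g_v$ over $U$. The hypothesis of Theorem 1 gives
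$$g_v(V(G))\le 2/r-\eta+1/n\qquad\text{for all }v. \tag{4}$$
Call $U$ *safe* if $g_v(U)\le2/r-\eta/2$ for all $v\in V(G)$.

**Lemma 5.** *Let $U$ be a safe set with $|U|\ge n/\ell^2$. Let $A,A'$ be disjoint ordered $k$-cliques of large vertices outside $U$. Then there is a random link $P\subseteq U$ for $(A,A')$ such that*
$$\mathbb E\,g_v(P)\ \ge\ g_v(U)-6/s\qquad\text{for all }v\in V(G).$$

*Proof.* Call a tuple $(u_1,\dots,u_s)\in U^s$ *typical* if
$$\sum_{j=1}^s g_v(u_j)<2m\qquad\text{for all }v\in A\cup A'\cup\{u_1,\dots,u_s\}. \tag{5}$$

*Most tuples are typical.* Choose a tuple uniformly at random. To test (5) for $v=u_i$, condition on $u_i$. The $i$th term is at most $2$. The other terms are independent, lie in $[0,2]$, and have total mean at most $2m-\eta s/2$, since $U$ is safe. So failure requires a deviation of at least $\eta s/2-2\ge\eta s/4$. By Azuma's inequality, this has probability at most $e^{-\eta^2s/128}$. The same bound holds for each $v\in A\cup A'$. By (3), at most a $1/s$ fraction of the tuples are not typical.

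*Splitting into boxes.* The *type* of a tuple records which pairs $u_iu_j$, and which pairs $zu_j$ with $z\in A\cup A'$, are edges. There are at most $2^{s^2}$ types. Put $\alpha=2^{-s^2}/s$. By Lemma 4, we can remove boxes from the set of typical tuples of each type until fewer than $\alpha|U|^s$ tuples of that type remain. This gives a family of boxes, pairwise disjoint as subsets of $U^s$, that covers all but at most a $2/s$ fraction of $U^s$. Each box consists of typical tuples of a single type.

*Each box gives a block.* Take a tuple $(u_1,\dots,u_s)$ in one of these boxes. Its entries are distinct, and we let $R$ be the graph they induce. By (5), every large vertex in $V(R)\cup A\cup A'$ has fewer than $2m-s/r=m$ non-neighbours in $R$. Given a nonempty $X\subseteq V(R)$, let $v$ be its vertex of greatest label. If $v$ is large, then it is heavy in $R$. If $v$ is small, then (5) gives $\bar d_R(v)+|X|<2m$. So $R$ is good. All tuples in the box have the same type, so its factors are the clusters of a block for $(A,A')$.

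*The random choice.* Choose one of the boxes uniformly. Let $B$ be the corresponding block, and let $P\subseteq B$ be a link given by Lemma 3. All boxes have the same size, so $\mathbb E\,g_v(B)$ is the mean of $\frac1s\sum_jg_v(u_j)$ over the covered tuples. The mean over all tuples is $g_v(U)$. Since $0\le g_v\le2$, it follows that $\mathbb E\,g_v(B)\ge g_v(U)-4/s$. Finally, $P$ omits exactly a $1/s$ fraction of $B$, so $g_v(P)\ge g_v(B)-2/s$. ∎

## 5. Proof of Theorem 1

**Set-up.** Let
$$N=\left\lfloor\frac{n-n/\ell^2}{\ell+k}\right\rfloor\le \frac n\ell.$$
Greedily choose disjoint ordered $k$-cliques $A_1,\dots,A_N$ of large vertices, and put $A_{N+1}=A_1$. This is possible because each new vertex must avoid at most $n/r$ small vertices, at most $(r-2)n/r$ non-neighbours of earlier vertices of its clique, and at most $kN<n/r$ used vertices.

Let $U_0=V(G)\setminus\bigcup_iA_i$. By (3) and (4), for every $v$,
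$$g_v(U_0)\ \le\ 2/r-\eta+1/n+2k/\ell\ \le\ 2/r-7\eta/8. \tag{6}$$

**The process.** For $i=1,\dots,N$, we choose $P_i\subseteq U_{i-1}$ of size $\ell$ and set $U_i=U_{i-1}\setminus P_i$. The sizes $|U_i|=|U_0|-i\ell$ are fixed in advance, and
$$n/\ell^2\le|U_N|\le2n/\ell^2.$$
If $U_{i-1}$ is safe, let $P_i$ be the random link for $(A_i,A_{i+1})$ given by Lemma 5. Otherwise, let $P_i$ be a uniformly random $\ell$-subset of $U_{i-1}$. We show that, with positive probability, the second case never occurs.

Fix a vertex $v$ and put $Y_i=g_v(U_i)$. Then
$$Y_i-Y_{i-1}=\frac{\ell}{|U_i|}\,\big(Y_{i-1}-g_v(P_i)\big).$$
Write this increment as $\mu_i+D_i$, where $\mu_i$ is its expectation given $P_1,\dots,P_{i-1}$. In both cases of the process, $\mu_i\le\frac6s\cdot\frac{\ell}{|U_i|}$. We have $\ell/|U_N|\le1$, and $\ell/|U_i|\le\ln(|U_i|/|U_{i+1}|)$ for $i<N$. Hence, by (3), for every $j\le N$,
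$$\sum_{i\le j}\mu_i\ \le\ \frac6s\Big(1+\ln\frac{n}{|U_N|}\Big)\ \le\ \frac6s\,(1+2\ln\ell)\ \le\ \frac\eta8. \tag{7}$$
The $D_i$ are martingale differences with $|D_i|\le2\ell/|U_i|\le2\ell^3/n$. Azuma's inequality gives
$$\mathbb P\Big(\sum_{i\le j}D_i\ge\frac\eta4\Big)\ \le\ \exp\Big(-\frac{\eta^2n}{128\,\ell^6}\Big)\ <\ \frac1{n^2}.$$
There are at most $n^2$ pairs $(v,j)$, so in some outcome none of these events occurs. Fix such an outcome. By (6) and (7), for all $v$ and $j$,
$$g_v(U_j)\le 2/r-7\eta/8+\eta/8+\eta/4=2/r-\eta/2.$$
So every $U_j$ is safe, and every $P_i$ is a link for $(A_i,A_{i+1})$. Since $|A_i|=k$, the cyclic sequence
$$A_1P_1A_2P_2\cdots A_NP_N$$
forms the $k$th power of a cycle through all vertices outside $U_N$.

**Absorbing the remaining vertices.** We claim that each $v\in U_N$ can be absorbed by at least $|U_N|$ of the links. If a link cannot absorb $v$, then the number of neighbours of $v$ in it is at most
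$$(r-2)mt+s\ \le\ \frac{r-2}{r}\,\ell+2t\ =\ \Big(\frac{r-2}r+\frac2{s-1}\Big)\ell.$$
So if the claim failed for $v$, we would have
$$
\begin{aligned}
d_v&\le\Big(\frac{r-2}r+\frac2{s-1}\Big)\ell N+\ell\,|U_N|+kN+|U_N|\\
&\le\Big(\frac{r-2}r+\frac2{s-1}+\frac{k+4}{\ell}\Big)n\ <\ \Big(\frac{r-2}r+\eta\Big)n,
\end{aligned}
$$
contrary to the degree condition.

We can therefore greedily assign the vertices of $U_N$ to distinct links that can absorb them. Absorption leaves every $A_i$ unchanged, so all these absorptions can be carried out together. The result is the $k$th power of a Hamilton cycle of $G$. ∎

**The bound on $n_0$.** For fixed $r$, the conditions (3) hold with $s=O(\eta^{-2}\ln(2/\eta))$. The application of Lemma 4 requires $n>\ell^2(st)^2\big(s2^{s^2}\big)^{t^s}$, and all other requirements on $n$ are polynomial in $s$. So we may take $\ln\ln n_0=O(s\ln s)=O(\eta^{-2}\ln^2(2/\eta))$.

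## References

1. J. Balogh, A. V. Kostochka and A. Treglown, On perfect packings in dense graphs, *Electron. J. Combin.* 20 (2013), P57.
2. J. Böttcher, M. Schacht and A. Taraz, Proof of the bandwidth conjecture of Bollobás and Komlós, *Math. Ann.* 343 (2009), 175–205.
3. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964), 183–190.
4. J. Komlós, G. N. Sárközy and E. Szemerédi, On the Pósa–Seymour conjecture, *J. Graph Theory* 29 (1998), 167–176.
5. J. Komlós, G. N. Sárközy and E. Szemerédi, Proof of the Seymour conjecture for large graphs, *Ann. Comb.* 2 (1998), 43–60.
6. R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.
7. R. Lang and N. Sanhueza-Matamala, On sufficient conditions for spanning structures in dense graphs, *Proc. Lond. Math. Soc.* 127 (2023); arXiv:2110.14547.
8. R. Lang and N. Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.
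9. I. Levitt, G. N. Sárközy and E. Szemerédi, How to avoid using the regularity lemma: Pósa's conjecture revisited, *Discrete Math.* 310 (2010), 630–641.
10. R. R. Martin and J. Skokan, Asymptotic multipartite version of the Alon–Yuster theorem, *J. Combin. Theory Ser. B* 127 (2017); arXiv:1307.5897.
11. V. Rödl, A. Ruciński and E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006), 229–251.
12. A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
13. K. Staden and A. Treglown, On degree sequences forcing the square of a Hamilton cycle, *SIAM J. Discrete Math.* 31 (2017); arXiv:1412.3498.
14. A. Treglown, A degree sequence Hajnal–Szemerédi theorem, *J. Combin. Theory Ser. B* 118 (2016), 13–43.
15. Z. Wang and S. Wei, Blowing up the Pósa–Seymour theorem, arXiv:2612.03689.
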